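\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,url}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\trdeg}{trdeg}

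\title{Two-step Anabelian Geometry of Number Fields at a Single Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a prime $p$. For a number field $K$, let $\Pi_K$ be the Galois group over $K$ of the maximal pro-$p$ abelian-by-central extension of $K(\mu_{p^\infty})$. We prove that $\Pi_K$ determines $K$, and that every open homomorphism $G_K\to\Pi_L$ singles out a field embedding $L\hookrightarrow K$. The corresponding abelian quotient does not determine $K$. We also prove that every number field is determined by the maximal metabelian pro-$2$ quotient of its absolute Galois group, and that $2$ may be replaced by any prime if the field has a complex place. These reconstruction theorems assume the weak $p$-adic Schanuel conjecture, of which OpenAI has recently announced a proof. The local theory, which recovers the reciprocity maps from cup products, is unconditional.
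\end{abstract}

\tableofcontents

\section*{Conventions}
The prime $p$ is fixed, and the following notation is in force.
\begin{itemize}
\item Number fields are subfields of $\Qb\subset\Qb_p$. We normalise the $p$-adic logarithm by $\log p=0$, and we fix a generator of $\Z_p(1)$. Homomorphisms and cohomology of profinite groups are continuous. ``Almost all'' means all but finitely many.
\item For a number field $K$, write $A_K$ for the maximal abelian pro-$p$ quotient of $G_K$, viewed additively. An embedding $\tau:L\hookrightarrow K$ induces $\tau_*:A_K\to A_L$.
\item Write $G_K^m$ for the maximal $m$-step solvable quotient of $G_K$, and $\cM_K$ for its maximal metabelian pro-$p$ quotient.
\item Put $K_n=K(\mu_{p^n})$ for $0\leq n\leq\infty$. Let $K_\infty^c$ be the maximal pro-$p$ extension of $K_\infty$ whose group is nilpotent of class at most two (that is, abelian-by-central). Put $\Pi_K=\Gal(K^c_\infty/K)$.
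\item Write $\chi_K$ for the $p$-adic cyclotomic character. Put $\kappa_K=\chi_K$ if $p=2$, and let $\kappa_K$ be the projection of $\chi_K$ to $1+p\Z_p$ if $p$ is odd. We regard $\kappa_K$ and $\lambda_K=\log\kappa_K$ as characters of $A_K$.
\item For $\theta:A_K\to\Z_p^\times$, let $\cG_K^\theta$ be the largest quotient of $\cM_K$ in which the image of $\ker(\theta:\cM_K\to\Z_p^\times)$ has class at most two. Put $\cG_K=\cG_K^{\kappa_K}$. This is a quotient of both $\cM_K$ and $\Pi_K$. All these groups have maximal abelian pro-$p$ quotient $A_K$.
\item For a field $F$, put $\widehat{F^\times}=\varprojlim F^\times/F^{\times p^n}=H^1(F,\Z_p(1))$. For a place $v$ of $K$, let $\rec_v:\widehat{K_v^\times}\to A_K$ be the reciprocity map and $D_v$ its image. For finite $v$, write $I_v\subset D_v$ for the inertia group and $\Frob_v\in D_v$ for a lifting of the arithmetic Frobenius. Uniformisers map to such liftings.
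\item A finite prime is \emph{wild} if it divides $p$ and \emph{tame} otherwise. We write $\Sigma_K$ for the set of non-complex places $v$ with $\mu_p\subset K_v$. It contains real places only if $p=2$.
\end{itemize}

\section{Introduction}
By the theorem of Neukirch and Uchida \cite{Uchida}, the group $G_K$ determines the number field $K$. One may ask how small a quotient of $G_K$ retains this property. Sa\"idi and Tamagawa bounded the derived length.
\begin{thm}[cf. Theorem 1 in \cite{ST}]
Number fields $K,L$ with $G_K^3\simeq G_L^3$ are isomorphic.
\end{thm}
In another direction, Karshon and Shusterman \cite{KS} proved a pro-$p$-by-cyclotomic variant, and Shimizu \cite{Shi} treated the maximal pro-$p$ quotient. The latter work uses the weak $p$-adic Schanuel conjecture:
\begin{quote}
$(\mathrm S_p)$\quad If $a_1,\dots,a_k\in\Qb^\times$ and $\log a_1,\dots,\log a_k\in\Qb_p$ are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
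\end{quote}
\begin{thm}[cf. Theorem A in \cite{Shi}]
Assume $(\mathrm S_p)$. Suppose that $p=2$ or that one of $K,L$ has a complex place. Then every isomorphism between the maximal pro-$p$ quotients of $G_K$ and $G_L$ is induced by a unique isomorphism of the maximal pro-$p$ extensions carrying $L$ onto $K$.
\end{thm}
Shimizu also announces an unconditional proof when $\mu_p\subset K$. A proof of $(\mathrm S_p)$ itself has been announced in \cite[Theorem 1.1]{OAI2}. We have not checked that proof, so we keep $(\mathrm S_p)$ visible as a hypothesis.

On the negative side, Koymans and Pagano \cite{KP} showed that the maximal two-step nilpotent quotient of $G_K$ does not determine $K$. Thus the literal analogue of Bogomolov's abelian-by-central programme \cite{Bog} fails for number fields. They record the two-step solvable case as open \cite[\S1.3]{KP}. Our first result says that the abelian-by-central quotient does suffice when it is formed over $K(\mu_{p^\infty})$. It applies to every $p$ and every number field, and it holds for homomorphisms.

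\begin{THM}\label{A}
Assume $(\mathrm S_p)$. Let $K,L$ be number fields and let $\phi:G_K\to\Pi_L$ be an open homomorphism. Then $\chi_L\circ\phi=\chi_K$, and there is a unique embedding $\tau:L_\infty\hookrightarrow K_\infty$ which, for every $n\geq0$, sends $L_n$ into $K_n$ and induces the same map $A_{K_n}\to A_{L_n}$ as $\phi$. In particular, $\Pi_K\simeq\Pi_L$ implies $K\simeq L$.
\end{THM}

Our second result lowers the derived length in Theorem 1.1 to two, using only one prime. It covers the same fields as Theorem 1.2.

\begin{THM}\label{B}
Assume $(\mathrm S_p)$. Suppose that $p=2$ or that one of $K,L$ has a complex place. For every isomorphism $\phi:\cM_K\xrightarrow{\sim}\cM_L$ there is a unique field isomorphism $\tau:L\xrightarrow{\sim}K$ such that $\phi$ induces $\tau_*$ on the abelianisations. In particular, under $(\mathrm S_2)$, any two number fields with $G_K^2\simeq G_L^2$ are isomorphic.
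\end{THM}

\begin{rem}
The number of steps cannot be lowered in either theorem. For Theorem~\ref{A} see Example~\ref{eg}. For Theorem~\ref{B}, the fields $\Q(\sqrt{-11})$ and $\Q(\sqrt{-19})$ have isomorphic abelianised Galois groups, and even isomorphic two-step nilpotent ones \cite{KP}.
\end{rem}

Theorem~\ref{A}, and the case of Theorem~\ref{B} with a complex place, follow from a statement about the common quotient $\cG_L$.

\begin{THM}\label{C}
Assume $(\mathrm S_p)$, and suppose that $L$ has a complex place. Let $\phi:G_K\to\cG_L$ be a homomorphism such that the induced map $\alpha:A_K\to A_L$ has open image. Then $\alpha=\tau_*$ for a unique embedding $\tau:L\hookrightarrow K$.
\end{THM}

For solvably closed extensions, the statement for homomorphisms is Uchida's conjecture, proved in \cite{OAI1}. Mao \cite{Mao} proved a version for $G_L^m$ with $m\geq4$. Those results do not need $(\mathrm S_p)$, but they use infinitely many coefficient primes.

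The main point of our proof is the local theory. The local correspondence of \cite{ST} starts at derived length three, and that of \cite{Shi} uses Demu\v{s}kin subgroups of the full pro-$p$ group. What a metabelian quotient still records is the linear relations among cup products of abelian characters with Kummer classes. We classify the maps from Kummer classes to $A_L$ which respect these relations. They are combinations of local reciprocity maps, and the image of a combination reveals which places occur in it (Proposition~\ref{classify}). The recovery of places from relations among symbols has a predecessor in the theory of Witt equivalence \cite{PSCL}.

It remains to match residue characteristics. When there is a complex place, we evaluate additive $p$-adic characters on Frobenius elements. This is the Frobenius detection of \cite{OAI1}, in the non-linear form of \cite[Proposition 3.4]{Shi}, where an idea of Takahashi is credited. For totally real fields we compare instead the $\mathcal L$-invariants, in the sense of Gross \cite{Gross}, of varying quadratic characters.

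Section~2 classifies the reciprocity maps, and Section~3 derives the correspondence of primes. Section~4 reduces the construction of embeddings to the equality of residue characteristics. These three sections are unconditional. Theorems~\ref{C} and \ref{A} are proved in Section~5, and Theorem~\ref{B} in Section~6.

\section{Local Analysis of Reciprocity Maps}
By the Grunwald--Wang theorem \cite[Chapter X, Theorem 5]{AT}, local characters of finite order at finitely many places are the components of a global character of finite order. Dually, for every finite set $S$ of places of a number field $L$,
\begin{equation}\label{GW}
\sum_{w\in S}\rec_w:\prod_{w\in S}\widehat{L_w^\times}\longrightarrow A_L\quad\text{is injective.}
\end{equation}
Thus distinct groups $D_w$ meet trivially. The group $D_w$ has rank one and torsion subgroup $I_w$ if $w$ is tame, and rank at least two if $w$ is wild. It has order two if $w$ is real and $p=2$.

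Let $\theta:A_L\to\Z_p^\times$ be a character. Write $\Sigma(L,\theta)$ for the set of non-complex places $w$ at which $\theta$ and $\chi_L$ have the same restriction to $G_{L_w}$. For each such $w$ fix $\iota_w:\Qb\hookrightarrow\overline{L_w}$. We obtain maps
\[
\loc_w:H^1(L,\Z_p(\theta))\to\widehat{L_w^\times},\qquad
r_w=\rec_w\circ\loc_w:H^1(L,\Z_p(\theta))\to D_w.
\]
For finite $w$ we abbreviate $\ord_w(\loc_wx)$ to $\ord_w(x)$. For $\eta\in\Hom(A_L,\Q_p/\Z_p)$ the cup product $\eta\cup x$ lies in $H^2(L,\Q_p/\Z_p(\theta))$. With the appropriate sign convention, local class field theory gives
\begin{equation}\label{inv}
\inv_w(\eta\cup x)=\eta(r_wx).
\end{equation}

Call $\theta$ \emph{admissible} if $\theta=\kappa_L$, or if $p=2$ and $\theta=\chi_L\epsilon$ with $\epsilon$ of order two. Put $e=1$ in the first case and $e=2$ in the second. For admissible $\theta$, the character $\nu=\theta/\chi_L$ cuts out a finite cyclic extension $F/L$, and $e$ is the $p$-part of $[F:L]$. The set $\Sigma(L,\theta)$ consists of the non-complex places which split completely in $F$. In particular $\Sigma(L,\kappa_L)=\Sigma_L$. For $a\in F^\times$, let $[a]\in H^1(L,\Z_p(\theta))$ be the corestriction of its Kummer class. Then
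\begin{equation}\label{cor}
\loc_w[a]=\prod_{\sigma\in\Gal(F/L)}\iota_w(\sigma a)^{\nu(\sigma)}\qquad(w\in\Sigma(L,\theta)).
\end{equation}

\begin{lem}\label{onto}
\begin{enumerate}
\item For admissible $\theta$ and $w\in\Sigma(L,\theta)$, the map $\loc_w$ is surjective.
\item For every $n\geq1$, the map $H^1(L,\Z_p(\kappa_L))\to H^1(L,\Z/p^n(\kappa_L))$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{cor} and weak approximation in $F$, the image of $\loc_w$ is dense. It is a submodule of a finitely generated $\Z_p$-module, so it is closed. The second assertion holds over $L(\mu_p)$ by Kummer theory. It descends by corestriction, since $[L(\mu_p):L]$ is prime to $p$.
\end{proof}

Let $w\in\Sigma(L,\theta)$ be tame. The reduction of $x$ modulo $p$ is a character $A_L\to\F_p$, and it is ramified at $w$ exactly when $\ord_w(x)$ is a unit. Hence every tame $w\in\Sigma_L$ is ramified in some character $A_L\to\F_p$.

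\begin{lem}\label{transfer}
Let $\phi:G_K\to\cG_L^\theta$ be a homomorphism, let $\alpha:A_K\to A_L$ be the induced map, and put $\theta'=\theta\circ\alpha$. Pullback along $\phi$ defines a map
\[
\beta:H^1(L,\Z_p(\theta))\to H^1(K,\Z_p(\theta')).
\]
If $\sum_{i=1}^k\eta_i\cup x_i=0$ in $H^2(L,\Q_p/\Z_p(\theta))$, then $\sum_{i=1}^k(\eta_i\circ\alpha)\cup\beta x_i=0$ in $H^2(K,\Q_p/\Z_p(\theta'))$.
\end{lem}
\begin{proof}
A cocycle with values in $\Z_p(\theta)$ defines a homomorphism $G_L\to\Z_p\rtimes\theta(A_L)$. Its image is metabelian and pro-$p$, and the image of $\ker\theta$ is abelian. So the cocycle factors through $\cG_L^\theta$, and $\beta$ is defined.

Choose $n$ so large that all $\eta_i$ take values in $p^{-n}\Z/\Z\simeq\Z/p^n$ and the relation already holds in $H^2(L,\Z/p^n(\theta))$. Let $W$ be the free $\Z/p^n$-module on $f_0,\dots,f_k$, with
\[
gf_0=\theta(g)f_0,\qquad gf_i=\theta(g)\bigl(f_i+\eta_i(g)f_0\bigr)\quad(i\geq1).
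\]
The connecting map of $0\to\Z/p^n(\theta)\to W\to\Z/p^n(\theta)^k\to0$ sends $(x_i)$ to $\sum\eta_i\cup x_i$. Therefore $(x_i)$ lifts to a cocycle $c:G_L\to W$.

The image $Q$ of $G_L$ in $\operatorname{Aut}(W)$ is an abelian $p$-group, so $c$ defines a homomorphism to the metabelian $p$-group $W\rtimes Q$. The subgroup $\ker\theta$ acts trivially on $\langle f_0\rangle$ and on $W/\langle f_0\rangle$, so its image in $W\rtimes Q$ has class at most two. Thus $c$ factors through $\cG_L^\theta$. The cocycle $c\circ\phi$ lifts $(\beta x_i)$, which gives the relation over $K$.
\end{proof}

The next proposition is the basis of the local theory. The infinite sum in it is understood after evaluation at any $x$ and any $\eta\in\Hom(A_L,\Q_p/\Z_p)$. Only finitely many terms are then nonzero, by \eqref{inv}.

\begin{prop}\label{classify}
Let $\theta$ be admissible, let $B\subset A_L$ be a closed subgroup, and let $r:H^1(L,\Z_p(\theta))\to B$ be a homomorphism. Suppose that $\sum\eta_i(rx_i)=0$ whenever $\sum\eta_i\cup x_i=0$. Then there are $b_w\in\Z_p$, for $w\in\Sigma(L,\theta)$, such that
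\[
e\,r=\sum_w b_wr_w\qquad\text{and}\qquad e\,b_wD_w\subset B\ \text{ for every }w.
\]
\end{prop}
\begin{proof}
Write $\Sigma=\Sigma(L,\theta)$. For $w\notin\Sigma$ we have $H^2(L_w,\Q_p/\Z_p(\theta))=0$. Indeed, for finite $w$ this group is dual to $H^0(L_w,\Z_p(\nu^{-1}))=0$, and for archimedean $w$ the action on the divisible coefficients is trivial. A class in the kernel of
\[
H^2(L,\Q_p/\Z_p(\theta))\longrightarrow\bigoplus_{w\in\Sigma}H^2(L_w,\mu_{p^\infty})
\]
therefore restricts to an everywhere locally trivial Brauer class of $F$, which is zero. So this kernel is killed by $e$.

It follows that $\sum\eta_i\cup x_i\mapsto e\sum\eta_i(rx_i)$ defines a character of a subgroup of the direct sum. Extend it to the whole direct sum. The extension has the form $\sum b_w\inv_w$, and \eqref{inv} gives $er=\sum b_wr_w$.

Now let $\eta\in\Hom(A_L,\Q_p/\Z_p)$ vanish on $B$. Taking $x=[a]$ and using \eqref{cor}, we obtain
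\begin{equation}\label{idele}
\sum_{w\in\Sigma}\ \sum_{\sigma\in\Gal(F/L)}b_w\nu(\sigma)\,\eta\bigl(\rec_w(\iota_w\sigma a)\bigr)=0\qquad(a\in F^\times).
\end{equation}
The embeddings $\iota_w\sigma:F\to L_w$ correspond bijectively to the places of $F$ above $\Sigma$. Define a character $\xi$ of the id\`eles of $F$ with component $b_w\nu(\sigma)\,\eta\circ\rec_w$ at $\iota_w\sigma$, and with trivial components elsewhere. It is continuous and of finite order, because $\eta$ has finite order and is unramified at almost all places. By \eqref{idele} it is trivial on $F^\times$. We may therefore regard it as a character of $G_F$.

The primes of $F$ above $\Sigma$ have density one. At almost all of them, the value of $\xi$ on Frobenius is a multiple of the value of $\eta|_{G_F}$. The Chebotarev density theorem gives $\ker(\eta|_{G_F})\subset\ker\xi$, so $\xi=c\,\eta|_{G_F}$ for some $c\in\Z_p$. Comparing local components, we find
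\begin{equation}\label{compare}
(b_w\nu(\sigma)-c)\,\eta(D_w)=0\qquad\text{for all }w\in\Sigma,\ \sigma\in\Gal(F/L).
\end{equation}

Suppose that $F\neq L$, and choose $\sigma\neq1$. Then $\nu(\sigma)-1$ is $e$ times a unit. Subtracting \eqref{compare} for $1$ from \eqref{compare} for $\sigma$ gives $\eta(eb_wD_w)=0$. This holds for every $\eta$ vanishing on $B$, so $eb_wD_w\subset B$.

Suppose that $F=L$. Then $e=1$, and $\sum r_w=0$ by global reciprocity, so we may subtract a common constant from the $b_w$. Let $C_\eta$ be the nonempty set of all $c$ satisfying \eqref{compare}, and let $o(\eta)$ be the order of $\eta$. If $\eta(D_w)=\eta(A_L)$, then $C_\eta$ is the ball $b_w+o(\eta)\Z_p$. For any two characters there is a prime $w$ with this property for both. This follows from Chebotarev's theorem, since a group is not the union of two proper subgroups.

Thus the balls $C_\eta$ meet pairwise. They are consequently nested, and by compactness they have a common point $c$. Replacing $b_w$ by $b_w-c$ gives $b_wD_w\subset B$.
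\end{proof}

\begin{cor}\label{local}
In the situation of Lemma~\ref{transfer}, let $\theta$ be admissible and let $v\in\Sigma(K,\theta')$. There are $b_{vw}\in\Z_p$, for $w\in\Sigma(L,\theta)$, with
\[
e\,\alpha\circ r_v\circ\beta=\sum_wb_{vw}r_w,\qquad e\,b_{vw}D_w\subset\alpha(D_v).
\]
\end{cor}
\begin{proof}
Lemma~\ref{transfer} and \eqref{inv} at $v$ show that Proposition~\ref{classify} applies to $r=\alpha\circ r_v\circ\beta$ and $B=\alpha(D_v)$.
\end{proof}

\section{The Correspondence of Primes}
We first consider a homomorphism $\phi:G_K\to\cG_L$ such that the induced map $\alpha:A_K\to A_L$ has open image. We use Lemma~\ref{transfer} with $\theta=\kappa_L$. The character $\theta'=\kappa_L\circ\alpha$ is not assumed to be $\kappa_K$. Like every character with values in $\Z_p^\times$, it is unramified at almost all primes. The following terminology, and the counting argument in Lemma~\ref{targets}, are adapted from \cite{OAI1} and \cite[Lemma 4.2]{Mao}.

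\begin{defn}
A tame prime $v$ of $K$ is \emph{active} if $\theta'$ is unramified at $v$ and $\alpha(I_v)\not\subset pA_L$.
\end{defn}

\begin{lem}\label{active}
Let $v$ be active. There is a unique finite prime $w$ of $L$, called the \emph{target} of $v$, such that $\alpha(D_v)$ and $D_w$ are commensurable. It is tame, it belongs to $\Sigma_L$, and the following hold.
\begin{enumerate}
\item A character $y:A_L\to\F_p$ is ramified at $w$ if and only if $y\circ\alpha$ is ramified at $v$.
\item For every $\psi\in\Hom(A_L,\Q_p)$,
\[
\frac{\psi(\Frob_w)}{\log Nw}=\frac{\psi(\alpha\Frob_v)}{\log Nv}.
\]
\item If $Nv=Nw$, then $\alpha(\Frob_v)\in\Frob_w+I_w$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $y:A_L\to\F_p$ nonzero on $\alpha(I_v)$, and lift it to $x_0\in H^1(L,\Z_p(\kappa_L))$ by Lemma~\ref{onto}. The restriction of $\beta x_0$ to the inertia group of $K_v$ is a nonzero Frobenius-equivariant map $\Z_p(1)\to\Z_p(\theta')$. Hence $\theta'(\Frob_v)=Nv$, so $v\in\Sigma(K,\theta')$. Moreover $\ord_v(\beta x_0)$ is a unit.

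Apply Corollary~\ref{local}. Since $\alpha(D_v)$ has rank one, \eqref{GW} shows that $b_{vw}\neq0$ for at most one finite prime $w$, and that such a prime is tame. There is one, because
\[
\lambda_L(\alpha r_v\beta x_0)=\ord_v(\beta x_0)\log Nv\neq0,
\]
while $\lambda_L$ kills the contributions of the real places. For this $w$, the groups $\alpha(D_v)$ and $D_w$ both contain $b_{vw}D_w$ with finite index. Uniqueness follows from \eqref{GW}.

Applying $\lambda_L$ to the formula in Corollary~\ref{local} gives
\begin{equation}\label{ords}
\ord_v(\beta x)\log Nv=b_{vw}\ord_w(x)\log Nw\qquad\text{for all }x.
\end{equation}
Thus $\ord_v\circ\beta$ and $\ord_w$ are proportional. Both map onto $\Z_p$, so they differ by a unit. Together with Lemma~\ref{onto}(2), this proves (1).

The elements $\alpha\Frob_v$ and $\Frob_w$ span the same line in $A_L\otimes_{\Z_p}\Q_p$. The values of $\lambda_L$ on them are $\log Nv$ and $\log Nw$. This proves (2).

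Suppose that $Nv=Nw$. Then $b_{vw}$ is a unit by \eqref{ords}, so $D_w\subset\alpha(D_v)$. The kernels of $\lambda_L$ on these two groups are $I_w$ and $\alpha(I_v)$, and they coincide because $|I_v|=|I_w|$. Finally, $\alpha\Frob_v-\Frob_w$ lies in $\alpha(D_v)$ and is killed by $\lambda_L$. This proves (3).
\end{proof}

\begin{lem}\label{targets}
Almost all tame primes in $\Sigma_L$ are targets of active primes.
\end{lem}
\begin{proof}
Suppose that the set $W$ of tame primes in $\Sigma_L$ which are not targets is infinite. Let $Y$ be the group of characters $A_L\to\F_p$ unramified at all finite primes outside $W$. The ray class group modulo a product of $s$ distinct primes of $W$ has $p$-rank at least $s-[L:\Q]$, so $Y$ is infinite.

Since $\alpha$ has open image, there are infinitely many characters $y\circ\alpha$ with $y\in Y$. By Lemma~\ref{active}(1), each is unramified at every active prime. By the definition of activity, each is then unramified at every tame prime where $\theta'$ is unramified. But only finitely many characters $A_K\to\F_p$ are unramified outside a given finite set.
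\end{proof}

For isomorphisms we obtain an exact correspondence, which includes the wild and the real places.

\begin{prop}\label{isom}
Let $\phi:\cM_K\xrightarrow{\sim}\cM_L$ be an isomorphism, inducing $\alpha:A_K\xrightarrow{\sim}A_L$.
\begin{enumerate}
\item We have $\kappa_L\circ\alpha=\kappa_K$.
\item There is a bijection $\Sigma_K\to\Sigma_L$, $v\mapsto w$, with $\alpha(D_v)=D_w$. It preserves the real, the tame and the wild places, and $\alpha(I_v)=I_w$ for tame $v$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1) we use a lifting property of the cyclotomic character which goes back to Labute \cite{Lab}; see also \cite{EQ}. Suppose that $\theta'=\kappa_L\circ\alpha$ differs from $\kappa_K$. Both are trivial modulo $p$, so
\[
\theta'/\kappa_K\equiv1+p^n\delta\pmod{p^{n+1}}
\]
for some $n\geq1$ and some nonzero character $\delta:A_K\to\F_p$.

Let $y:A_K\to\F_p$ be any character. Lifting $y\circ\alpha^{-1}$ over $L$ and applying $\beta$, we lift $y$ to $H^1(K,\Z_p(\theta'))$. Let $y_n$ be the reduction of this lift in $H^1(K,\Z/p^n(\theta'))=H^1(K,\Z/p^n(\kappa_K))$. The class $y_n$ lifts modulo $p^{n+1}$ for $\theta'$ by construction, and for $\kappa_K$ by Lemma~\ref{onto}(2).

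The two obstructions in $H^2(K,\F_p)$ are computed from the same lifted cochain, and its two coboundaries differ by $(g,h)\mapsto p^n\delta(g)y(h)$. Hence $\delta\cup y=0$ for every $y$. Since $[K(\mu_p):K]$ is prime to $p$, there is a tame $v\in\Sigma_K$ at which $\delta$ is unramified and nontrivial. If $y$ is ramified at $v$, then $\delta\cup y$ is nonzero at $v$. This contradiction proves (1).

For (2), note that $\beta$ is now bijective, with inverse given by $\phi^{-1}$. Apply Corollary~\ref{local} to $\phi$ and to $\phi^{-1}$, obtaining coefficients $b_{vw}$ and $b'_{wv}$. Since $r_v$ is surjective, $\alpha(D_v)$ is topologically generated by its subgroups $b_{vw}D_w$. Likewise $\alpha^{-1}(D_w)$ is topologically generated by its subgroups $b'_{wv}D_v$.

If $v$ is real, then $\alpha(D_v)$ has order two, so it equals $D_w$ for a real $w$. By symmetry this gives a bijection on the real places in $\Sigma_K$ and $\Sigma_L$. In view of \eqref{GW}, real places then contribute nothing to $\alpha(D_v)$ or $\alpha^{-1}(D_w)$ when $v$ and $w$ are finite.

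Let $v$ be finite, and choose a finite $w$ with $b_{vw}\neq0$. If $v'$ is finite and $b'_{wv'}\neq0$, then $b_{vw}b'_{wv'}D_{v'}$ is an infinite subgroup of $D_v$, so $v'=v$. It follows that $\alpha^{-1}(D_w)\subset D_v$ and that $b'_{wv}\neq0$. The same argument with the fields exchanged gives $\alpha(D_v)\subset D_w$. Hence $\alpha(D_v)=D_w$, and $v\mapsto w$ is bijective by symmetry. The remaining assertions follow by comparing ranks and torsion subgroups.
\end{proof}

\section{From Residue Characteristics to Field Embeddings}
In this section, $\phi:G_K\to\cG_L$ is again a homomorphism for which $\alpha$ has open image. We prove a criterion of the same kind as the results on Frobenius-preserving maps in \cite{CSLMS} and \cite{Hoshi}. Here information is available only at the primes which split completely in some number field.

Observe first that an embedding $\tau:L\hookrightarrow K$ is determined by $\tau_*$. Indeed, by \eqref{GW}, the group $\tau_*(D_v)$ determines the prime $\tau^{-1}(v)$. If $K_v=\Q_q$, then distinct embeddings give distinct primes $\tau^{-1}(v)$. This accounts for the uniqueness assertions in Theorems~\ref{A}--\ref{C}.

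\begin{lem}\label{rigid}
Let $N/\Q$ be a finite Galois extension, and let $i:K\hookrightarrow N$ and $j:L\hookrightarrow N$ be embeddings. If $\alpha\circ i_*=j_*$ on an open subgroup of $A_N$, then $\alpha=\tau_*$ for an embedding $\tau:L\hookrightarrow K$.
\end{lem}
\begin{proof}
Regard $K$ and $L$ as subfields of $N$ through $i$ and $j$. Let $\mathfrak q$ be a prime of $N$ above a completely split rational prime, and let $g\in\Gal(N/K)$. The decomposition groups in $A_L$ of $\mathfrak q|_L$ and $(g\mathfrak q)|_L$ are both commensurable with $\alpha(D_{\mathfrak q|_K})$. These two primes therefore coincide, which forces $g\in\Gal(N/L)$. Hence $L\subset K$.

Let $\tau$ be this inclusion, and put $d=\alpha-\tau_*$. Since $i_*$ is open, $d$ has open kernel and finite image. Consider tame primes $v\in\Sigma_K$ of local degree one over $\Q$, and put $w=v|_L$. For almost all of them, $\theta'$ is unramified at $v$ and $d(I_v)=0$. For almost all of them we also have $I_w\cap d(A_K)=0$, by \eqref{GW}.

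For such a prime, $\alpha(I_v)=I_w\not\subset pA_L$, so $v$ is active. Its target is $w$, since $\alpha(D_v)$ is commensurable with $\tau_*(D_v)=D_w$. Lemma~\ref{active}(3) gives $d(\Frob_v)\in I_w$, and therefore $d(\Frob_v)=0$. As $[K(\mu_p):K]$ is prime to $p$, these Frobenius elements exhaust $A_K/\ker d$. Thus $d=0$.
\end{proof}

\begin{prop}\label{criterion}
Suppose that there is a finite Galois extension $N/\Q$ with the following property. For almost all rational primes $q$ which split completely in $N$, every active prime with target above $q$ lies itself above $q$. Then $\alpha=\tau_*$ for an embedding $\tau:L\hookrightarrow K$.
\end{prop}
\begin{proof}
Enlarge $N$ so that it contains $K$, $L$ and $\mu_p$, and let $j:L\hookrightarrow N$ be the inclusion. For each embedding $i:K\hookrightarrow N$ put
\[
f_i=\alpha\circ i_*-j_*:A_N\to A_L.
\]
Fix $a\in A_N$ and an open subgroup $U\subset A_L$. There are infinitely many primes $\mathfrak q$ of $N$, lying above completely split rational primes $q$, such that $f_i(\Frob_{\mathfrak q})\equiv f_i(a)\pmod U$ for all $i$.

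By Lemma~\ref{targets} and the hypothesis, we may choose $\mathfrak q$ so that $w=\mathfrak q|_L$ is the target of an active prime $v$ above $q$, and so that $I_w\subset U$. Then $Nv=Nw=q$, and $v=i^{-1}(\mathfrak q)$ for some $i$. Lemma~\ref{active}(3) gives $f_i(\Frob_{\mathfrak q})\in I_w$, so $f_i(a)\in U$.

There are only finitely many $i$. Shrinking $U$, we see that $f_i(a)=0$ for one of them. Hence $A_N$ is the union of the finitely many closed subgroups $\ker f_i$. One of these has positive Haar measure and is therefore open. Now apply Lemma~\ref{rigid}.
\end{proof}

\section{Frobenius Detection and the Cyclotomic Tower}
The hypothesis $(\mathrm S_p)$ enters only through the next lemma. It allows us to work over finitely many arbitrary $p$-adic numbers, such as matrix entries of $\alpha$.

\begin{lem}\label{relative}
Assume $(\mathrm S_p)$, and let $C\subset\Qb_p$ be finite. There is a finitely generated subgroup $B\subset\Qb^\times$ with the following property. Let $B'\supset B$ be finitely generated, and let $a_1,\dots,a_k\in\Qb^\times$ be $\Z$-linearly independent in $\Qb^\times/B'$. Then $\log a_1,\dots,\log a_k$ are algebraically independent over $\Q(C,\log B')$.
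\end{lem}
\begin{proof}
Let $t(B)$ be the transcendence degree of $\Q(C,\log B)$ over $\Q(\log B)$. It does not increase when $B$ grows. Choose a finitely generated $B$ containing $p$ for which $t(B)$ is minimal, and put $B''=\langle B',a_1,\dots,a_k\rangle$.

An element with logarithm zero has a positive power in $p^{\Z}$. Hence the $\log a_i$ are linearly independent over $\Q$ modulo the span of $\log B'$. By $(\mathrm S_p)$,
\[
\trdeg\Q(\log B'')=\trdeg\Q(\log B')+k.
\]
Since $t(B'')=t(B')$, the same equality holds after adjoining $C$ to both fields.
\end{proof}

Let $F$ be a number field and let $\psi\in\Hom(A_F,\Q_p)$. The restriction of $-\psi$ to the local units above $p$ has the form $\sum_\sigma c_\sigma\log\circ\,\sigma$, where $\sigma$ runs over the embeddings $F\hookrightarrow\Qb_p$ and $c_\sigma\in\Qb_p$. If $v$ is tame and $(a)=v^h$ with $h\geq1$, global reciprocity gives
\begin{equation}\label{frob}
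h\,\psi(\Frob_v)=\sum_\sigma c_\sigma\log\sigma(a),\qquad
h\log Nv=\sum_\sigma\log\sigma(a).
\end{equation}
If all the $c_\sigma$ are equal, then $\psi$ is a multiple of $\lambda_F$, by Chebotarev's theorem. Class field theory and Dirichlet's unit theorem also give $\dim\Hom(A_F,\Q_p)\geq r_2(F)+1$.

\begin{thm}[Theorem~\ref{C}]\label{thmC}
Assume $(\mathrm S_p)$, and suppose that $L$ has a complex place. If $\phi:G_K\to\cG_L$ induces a map $\alpha:A_K\to A_L$ with open image, then $\alpha=\tau_*$ for a unique embedding $\tau:L\hookrightarrow K$.
\end{thm}
\begin{proof}
The argument extends \cite[Proposition 3.4]{Shi} to homomorphisms. Choose $\psi\in\Hom(A_L,\Q_p)$ which is not a multiple of $\lambda_L$. Let $C$ consist of the coefficients $c_\sigma$ of $\psi$ and of the coefficients of $\psi\circ\alpha$, and take $B$ as in Lemma~\ref{relative}. Let $N/\Q$ be a finite Galois extension containing $K$, $L$ and $B$.

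Let $q\neq p$ split completely in $N$, and suppose that the elements of $B$ are units at all primes above $q$. The second condition excludes finitely many $q$. Let $v$ be an active prime with target $w\mid q$. By Proposition~\ref{criterion}, it suffices to show that $v\mid q$.

Suppose otherwise. Choose $a\in L^\times$ and $a'\in K^\times$ generating positive powers of $w$ and $v$. Let $B'$ be generated by $B$ and the conjugates of $a'$. All elements of $B'$ are units above $q$. Let $t$ be the common value of the two sides in Lemma~\ref{active}(2). Formula \eqref{frob} for $K$ shows that $t\in\Q(C,\log B')$. The same formula for $L$ gives
\[
\sum_{\sigma:L\hookrightarrow N}(c_\sigma-t)\log\sigma(a)=0.
\]
Since $q$ splits completely, the divisors of the elements $\sigma(a)$ in $N$ have disjoint nonempty supports above $q$. These elements are therefore independent modulo $B'$. Lemma~\ref{relative} gives $c_\sigma=t$ for every $\sigma$, contrary to the choice of $\psi$.
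\end{proof}

\begin{thm}[Theorem~\ref{A}]
Assume $(\mathrm S_p)$, and let $\phi:G_K\to\Pi_L$ be open. Then $\chi_L\circ\phi=\chi_K$. There is a unique embedding $\tau:L_\infty\hookrightarrow K_\infty$ such that, for every $n\geq0$, we have $\tau(L_n)\subset K_n$ and $\phi$ induces $(\tau|_{L_n})_*:A_{K_n}\to A_{L_n}$.
\end{thm}
\begin{proof}
The group $\Pi_{L_n}$ is an open normal subgroup of $\Pi_L$. Let $K'_n/K$ be the finite Galois extension corresponding to $\phi^{-1}(\Pi_{L_n})$. Then $\phi$ gives a homomorphism $G_{K'_n}\to\cG_{L_n}$, and the induced map $\alpha_n:A_{K'_n}\to A_{L_n}$ has open image.

For $n\geq2$ the field $L_n$ is totally complex. Theorem~\ref{thmC} therefore gives $\tau_n:L_n\hookrightarrow K'_n$ with $\alpha_n=(\tau_n)_*$. For $n=0,1$, the composite $A_{K'_2}\to A_{K'_n}\to A_{L_n}$ is induced by $\tau_2|_{L_n}$. Lemma~\ref{rigid}, applied to the Galois closure of $K_2'$ over $\Q$, supplies $\tau_n$ in these cases too. Since an embedding is determined by the map it induces, $\tau_{n+1}|_{L_n}=\tau_n$.

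For $g\in G_K$, the map $\alpha_n$ intertwines conjugation by $g$ with conjugation by $\phi(g)$. Thus $g\circ\tau_n$ and $\tau_n\circ\phi(g)$ induce the same map $A_{K'_n}\to A_{L_n}$, so they are equal. Evaluating on $\mu_{p^n}$ gives $\chi_L(\phi(g))\equiv\chi_K(g)\pmod{p^n}$. Hence $\chi_L\circ\phi=\chi_K$ and $K'_n=K_n$. The union of the $\tau_n$ is the required embedding.
\end{proof}

An isomorphism $\Pi_K\simeq\Pi_L$ now gives embeddings $L\hookrightarrow K$ and $K\hookrightarrow L$. These are isomorphisms, which proves the last assertion of Theorem~\ref{A}.

\section{The Metabelian Quotient of a Totally Real Field}
In Propositions~\ref{Linv} and \ref{reschar} we take $p=2$ and use the following notation.
\begin{itemize}
\item The fields $K,L$ are totally real, and $\phi:\cM_K\xrightarrow{\sim}\cM_L$ is an isomorphism inducing $\alpha$. Proposition~\ref{isom} gives a bijection between all places of $K$ and all places of $L$.
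\item We fix corresponding wild primes $\mathfrak p'$ of $K$ and $\mathfrak p$ of $L$.
\item The set $\mathcal E$ consists of the quadratic characters of $A_L$ which are nontrivial at every real place, trivial on $D_{\mathfrak p}$, and nontrivial on the decomposition group of every other wild prime.
\item For $\epsilon\in\mathcal E$, put $\epsilon'=\epsilon\circ\alpha$. Let $M/L$ and $M'/K$ be the quadratic extensions cut out by $\epsilon$ and $\epsilon'$. By Proposition~\ref{isom}, both are CM fields, and $\mathfrak p'$ is the only wild prime of $K$ which splits in $M'$.
\item Choose $\varpi\in M^\times$ generating a positive power of a prime above $\mathfrak p$, and put $u=\varpi/\overline\varpi$. Define $u'\in M'^\times$ in the same way. Through $\iota_{\mathfrak p}$ and $\iota_{\mathfrak p'}$, we view $u$ in $L_{\mathfrak p}^\times$ and $u'$ in $K_{\mathfrak p'}^\times$. Their valuations there are nonzero.
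\end{itemize}

The line spanned by $\rec_{\mathfrak p}(u)$ records the ratio of the logarithm of $u$ to its valuation. It is a refinement of Gross's $\mathcal L$-invariant of $\epsilon$.

\begin{prop}\label{Linv}
For every $\epsilon\in\mathcal E$ there is $s\in\Q_2^\times$ such that $\rec_{\mathfrak p}(u)=s\,\alpha(\rec_{\mathfrak p'}(u'))$ in $D_{\mathfrak p}\otimes_{\Z_2}\Q_2$.
\end{prop}
\begin{proof}
Take $\theta=\chi_L\epsilon$. Then $\theta'=\chi_K\epsilon'$ by Proposition~\ref{isom}(1). The map $\beta$ of Lemma~\ref{transfer} is bijective, with inverse given by $\phi^{-1}$.

Let $v$ be a finite prime of $K$ which splits in $M'$, and let $w$ be the corresponding prime of $L$. The set $\Sigma(L,\theta)$ contains no real places, and $\alpha(D_v)=D_w$. Corollary~\ref{local} and \eqref{GW} therefore give
\begin{equation}\label{twisted}
2\,\alpha\circ r_v\circ\beta=b_v\,r_w
\end{equation}
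for some $b_v\in\Z_2$. We have $b_v\neq0$, because $r_v\circ\beta$ maps onto the infinite group $D_v$.

Put $x=[\varpi]$. By \eqref{cor}, $\loc_wx=\iota_w(u)$ for every $w$ split in $M$. This is a unit when $w$ is tame. By \eqref{twisted}, $r_v(\beta x)$ is then torsion, so $\ord_v(\beta x)=0$ for every tame $v$ split in $M'$.

Let $z\in\widehat{M'^\times}$ be the restriction of $\beta x$. It satisfies $\overline z=z^{-1}$, so its valuation also vanishes at the primes fixed by complex conjugation. Thus $z$ has valuation zero outside the set $S$ of the two primes above $\mathfrak p'$. By finiteness of the class group, $z\in\mathcal O_{M',S}^\times\otimes\Z_2$.

Since $M'$ is a CM field, the minus part of $\mathcal O_{M',S}^\times\otimes\Q_2$ is the line spanned by $u'$. Hence $r_{\mathfrak p'}(\beta x)$ is a $\Q_2$-multiple of $\rec_{\mathfrak p'}(u')$. Now apply \eqref{twisted} with $v=\mathfrak p'$, and note that $r_{\mathfrak p}(x)=\rec_{\mathfrak p}(u)$ is not torsion.
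\end{proof}

\begin{prop}\label{reschar}
Assume $(\mathrm S_2)$. For almost all rational primes $q$, every prime of $L$ above $q$ corresponds to a prime of $K$ above $q$.
\end{prop}
\begin{proof}
Identify $D_{\mathfrak p'}$ with $\widehat{K_{\mathfrak p'}^\times}$ and $D_{\mathfrak p}$ with $\widehat{L_{\mathfrak p}^\times}$. A basis of $\Hom_{\Z_2}(D_{\mathfrak p'},\Qb_2)$ is given by $\ord_{\mathfrak p'}$ and the functions $\log\circ\,\sigma'$, where $\sigma'$ runs over the $\Q_2$-embeddings $K_{\mathfrak p'}\hookrightarrow\Qb_2$. Fix a $\Q_2$-embedding $\sigma:L_{\mathfrak p}\hookrightarrow\Qb_2$. Let $C$ be the set of coefficients of $\ord_{\mathfrak p}\circ\,\alpha$ and $\log\circ\,\sigma\circ\alpha$ in this basis.

Take $B$ as in Lemma~\ref{relative}, and let $N/\Q$ be a finite Galois extension containing $K$, $L$ and $B$. None of these choices depends on $\epsilon$.

Let $\epsilon\in\mathcal E$, and let $B'$ be generated by $B$ and the algebraic numbers $\sigma'(u')$. Applying $\ord_{\mathfrak p}$ to Proposition~\ref{Linv} gives $s\in\Q(C,\log B')$. Applying $\log\circ\,\sigma$ then gives $\log\sigma(u)\in\Q(C,\log B')$. By Lemma~\ref{relative}, $\sigma(u)^n\in B'$ for some $n\geq1$.

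The element $u^n$ generates $M$ over $L$, since its conjugate is $u^{-n}\neq u^n$. Writing $\widetilde{M'}$ for the Galois closure of $M'$ over $\Q$, we conclude that
\begin{equation}\label{closure}
\sigma(M)\subset N\widetilde{M'}\qquad\text{for every }\epsilon\in\mathcal E.
\end{equation}

Let $q$ be an odd prime unramified in $N$, and let $w\mid q$ be a prime of $L$. Let $W$ be the set of primes of $L$ corresponding to the primes of $K$ above $q$. Suppose that $w\notin W$. By weak approximation there is $\epsilon\in\mathcal E$ which is ramified at $w$ and unramified at every prime of $W$.

Since $\alpha$ preserves tame inertia groups, $\epsilon'$ is unramified above $q$. Thus $q$ is unramified in $M'$, and hence in $N\widetilde{M'}$. But $q$ ramifies in $M$. This contradicts \eqref{closure}.
\end{proof}

\begin{thm}[Theorem~\ref{B}]
Assume $(\mathrm S_p)$. Suppose that $p=2$ or that one of $K,L$ has a complex place. Then every isomorphism $\phi:\cM_K\xrightarrow{\sim}\cM_L$ induces $\tau_*$ for a unique field isomorphism $\tau:L\xrightarrow{\sim}K$.
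\end{thm}
\begin{proof}
Suppose that one of the fields has a complex place. Replacing $\phi$ by its inverse if necessary, we may assume that $L$ does. Theorem~\ref{thmC}, applied to $G_K\to\cM_K\to\cM_L\to\cG_L$, gives an embedding $\tau:L\hookrightarrow K$ inducing $\alpha$. Then $K$ also has a complex place, and $\phi^{-1}$ gives an embedding $K\hookrightarrow L$. So $\tau$ is an isomorphism.

Otherwise $p=2$ and both fields are totally real. The target of an active prime is the prime corresponding to it under Proposition~\ref{isom}. Propositions~\ref{reschar} and \ref{criterion} therefore give an embedding $\tau:L\hookrightarrow K$ inducing $\alpha$. Applying the same argument to $\phi^{-1}$ shows that $\tau$ is an isomorphism.
\end{proof}

For $p=2$, the group $\cM_K$ is the maximal pro-$2$ quotient of $G_K^2$. This gives the last assertion of Theorem~\ref{B}.

\begin{rem}
Theorem~\ref{B} leaves open the case in which $p$ is odd and both fields are totally real. This case is also excluded in \cite{Shi} for the full pro-$p$ group. Theorem~\ref{A} has no such exception, because the tower $L_\infty/L$ contains totally complex fields.
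\end{rem}

We end by showing, without any hypothesis, that the central layer in $\Pi_K$ is needed.

\begin{eg}[The abelian quotient over the cyclotomic tower]\label{eg}
Let $p=3$. For a number field $F$, let $F_\infty^a$ be the maximal abelian pro-$3$ extension of $F_\infty$. The non-isomorphic fields $F=\Q(\sqrt{-3},\sqrt2)$ and $F=\Q(\sqrt{-3},\sqrt5)$ have isomorphic groups $\Gal(F_\infty^a/F)$.
\end{eg}
\begin{proof}
Each field contains $\mu_3$ and has a single prime above $3$. Its class number is prime to $3$, since its quadratic subfields have class numbers $1$, $1$ and $2$. By Shafarevich's generator and relation formulas \cite[\S10.7]{NSW}, the group of the maximal pro-$3$ extension of $F$ unramified outside $3$ is free of rank $r_2(F)+1=3$.

The character $\chi_F$ identifies $\Gamma=\Gal(F_\infty/F)$ with $1+3\Z_3$. Put $\Lambda=\Z_3[[\Gamma]]$ and $X=\Gal(F^a_\infty/F_\infty)$. By the freeness just noted, the maximal quotient of $X$ unramified outside $3$ is $\Lambda^2$. Let $\Gamma_v\subset\Gamma$ be the decomposition group at $v$. The description of tame inertia in \cite[Theorem 11.3.5]{NSW} gives, in the limit over all finite ramification sets, an exact sequence
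\[
0\to\prod_{v\text{ tame}}\operatorname{Ind}_{\Gamma_v}^{\Gamma}\Z_3(1)\to X\to\Lambda^2\to0.
\]
This sequence splits. By Chebotarev's theorem, each open subgroup of $\Gamma$ equals $\Gamma_v$ for infinitely many $v$. Hence the $\Lambda$-module $X$ is the same for the two fields, and so is the group $\Gal(F_\infty^a/F)\simeq X\rtimes\Gamma$.
\end{proof}

\begin{thebibliography}{CSLMS19}

\bibitem[AT68]{AT}
E. Artin and J. Tate, \emph{Class Field Theory}, W. A. Benjamin, New York, 1968.

\bibitem[Bog91]{Bog}
F. A. Bogomolov, On two conjectures in birational algebraic geometry, in \emph{Algebraic Geometry and Analytic Geometry (Tokyo, 1990)}, Springer, 1991, 26--52.

\bibitem[CSLMS19]{CSLMS}
G. Cornelissen, B. de Smit, X. Li, M. Marcolli and H. Smit, Characterization of global fields by Dirichlet $L$-series, \emph{Res. Number Theory} \textbf{5} (2019).

\bibitem[EQ19]{EQ}
I. Efrat and C. Quadrelli, The Kummerian property and maximal pro-$p$ Galois groups, \emph{J. Algebra} \textbf{525} (2019), 284--310.

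\bibitem[Gro81]{Gross}
B. H. Gross, $p$-adic $L$-series at $s=0$, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{28} (1981), 979--994.

\bibitem[Hos25]{Hoshi}
Y. Hoshi, Homomorphisms of global solvably closed Galois groups compatible with cyclotomic characters, \emph{Tohoku Math. J.} (2025).

\bibitem[KS26]{KS}
I. Karshon and M. Shusterman, Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch--Uchida theorem, arXiv:2601.01251.

\bibitem[KP23]{KP}
P. Koymans and C. Pagano, Two-step nilpotent extensions are not anabelian, arXiv:2301.10342.

\bibitem[Lab67]{Lab}
J. P. Labute, Classification of Demushkin groups, \emph{Canad. J. Math.} \textbf{19} (1967), 106--132.

\bibitem[Mao26]{Mao}
Y. Mao, Open homomorphisms between $m$-step solvable Galois groups of number fields, arXiv:2611.24495.

\bibitem[NSW08]{NSW}
J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

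\bibitem[Ope26a]{OAI1}
OpenAI, Open homomorphisms of global solvably closed Galois groups, preprint, October 2026, \url{github.com/openai/math}.

\bibitem[Ope26b]{OAI2}
OpenAI, preprint announcing a proof of the weak $p$-adic Schanuel conjecture, 2026. Quoted here from \cite[\S3]{Shi}, where it is reference [OAI1].

\bibitem[PSCL94]{PSCL}
R. Perlis, K. Szymiczek, P. E. Conner and R. Litherland, Matching Witts with global fields, \emph{Contemp. Math.} \textbf{155} (1994), 365--387.

\bibitem[ST22]{ST}
M. Sa\"idi and A. Tamagawa, The $m$-step solvable anabelian geometry of number fields, \emph{J. Reine Angew. Math.} \textbf{789} (2022), 153--186.

\bibitem[Shi26]{Shi}
R. Shimizu, The pro-$p$ anabelian geometry of number fields with a complex prime, arXiv:2612.29355.

\bibitem[Uch76]{Uchida}
K. Uchida, Isomorphisms of Galois groups, \emph{J. Math. Soc. Japan} \textbf{28} (1976), 617--620.

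\end{thebibliography}
\end{document}
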